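# The sharp two-point converse for linear codes on the erasure channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roozbehani and Polyanskiy proved a linear inequality between the bit error rates of a systematic linear code on two erasure channels. We determine the optimal constant in this inequality for every pair of channels. It is always strictly larger than theirs, and it gives the exact two-point trade-off on an open set of operating points. We also prove a stronger form of their bound for all linear codes, systematic or not, and show that it is tight to within a factor smaller than 2. Finally, for systematic codes that meet the single-point bound on one channel, we find the best possible error curve on all better channels.

## 1. Introduction

### Setting

A binary linear code has generator columns $g_1,\dots,g_n\in\mathbb F_2^k$. Put $\rho=n/k$. The code is *systematic* if $g_i=e_i$ for $i\le k$, and its other positions are then called *parity* positions.

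Write $\bar t=1-t$. On $\mathrm{BEC}(\bar t)$, the set $S$ of received positions contains each $j$ independently with probability $t$. Let $\langle S\rangle$ be the span of the received columns, and define
$$z_i(t)=\mathbb P(e_i\notin\langle S\rangle),\qquad x(t)=1-\frac1k\sum_i z_i(t),\qquad r(t)=\frac1k\,\mathbb E\dim\langle S\rangle .$$
The optimal data-bit error rate is $\mathrm{BER}(\bar t)=(1-x(t))/2$. The *single-point bound* is $x(t)\le r(t)\le\rho t$.

Throughout, fix $0<p<q<1$. We call $\rho q-x(q)$ the *gap*. A triple $(\rho,x_1,x_2)\in[1,\infty)\times[0,1]^2$ is *achievable* if some sequence of systematic linear codes has $n/k\to\rho$, $\liminf x(p)\ge x_1$ and $\liminf x(q)\ge x_2$. We abbreviate $y_1=(x_1-p)/\bar p$.

### Previous results

The main theorem of Roozbehani and Polyanskiy [1, Theorem 1] states, in this notation, that every systematic linear code satisfies
$$\rho q-x(q)\ \ge\ c_{\rm RP}\,\frac{x(p)-p}{\bar p},\qquad c_{\rm RP}=\frac{q(q-p)}p. \tag{1}$$
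To my knowledge this is still the best two-point converse specific to linear codes. Converses for arbitrary encoders are given in [2, 3, 4]. The paper [1] compares (1) favourably with these and with the bounds from the EXIT area theorem. Coding schemes for broadcasting with partial recovery appear in [5].

### New results

Define
$$c_b=\frac{\bar p\,q^{b+1}-\bar q\,p^{b+1}}{p^b\,(b\bar p+p)},\qquad c^*=\min_{b=1,2,\dots}c_b .$$

**Theorem 1 (the optimal constant).**

(a) We have $c^*>c_{\rm RP}$, and every systematic linear code satisfies
$$\rho q-x(q)\ \ge\ c^*\,\frac{x(p)-p}{\bar p}.$$

(b) The constant $c^*$ is best possible. Let $b$ attain the minimum, and put $\kappa=p^{b+1}/\bar p$ and $y^*=(bp^b+\kappa)/(b+\kappa)$. If $0\le y_1\le y^*(x_2-q)/\bar q$, then $(\rho,x_1,x_2)$ is achievable if and only if $\rho q-x_2\ge c^*y_1$.

(c) Suppose $q(q-p)\ge p^2\bar q$, which holds for instance if $q-p\ge 1/4$ or $q\ge1.62p$. Then $c^*=(q-p)(p+q-pq)/p$. For $1\le\rho\le 2-p^2/(1-p+p^2)$, the achievable triples are exactly those with
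$$x_1\le\rho p,\qquad \rho q-x_2\ge\max\{0,\ c^*y_1\}.$$

The second theorem removes the assumption that the code is systematic. Let $\tau=\bar q/\bar p$. Let $\Lambda$ be the continuous function on $[0,1]$ with $\Lambda(\bar p^{\,d})=\bar q^{\,d}$ for $d=0,1,\dots$ that is affine between these points. Put
$$\Phi(x)=\frac qp\,x-1+\Lambda(1-x).$$
On $[1-\bar p^{\,d},1-\bar p^{\,d+1}]$ the slope of $\Phi$ is $(q/p)(1-\tau^d)$, so $\Phi$ and $\Lambda$ are convex. The function $\Phi$ vanishes on $[0,p]$. It equals the right side of (1) on $[p,1-\bar p^{\,2}]$, and is strictly larger beyond that interval. Thus (1) is one affine piece of the following bound.

**Theorem 2 (all linear codes).**

(a) Every linear code, systematic or not, satisfies $\rho q-x(q)\ge\Phi(x(p))$.

(b) Every triple with $x_1\le\rho p$ and $\rho q-x_2\ge(1+p\tau/q)\,\Phi(x_1)$ is achievable.

So for all $p,q$, all $\rho\ge1$ and all feasible $x_1$, the least gap is determined to within the factor $1+p\tau/q<2$. In contrast, (1) can lose an unbounded factor. If $p\to0$ with $m=q/p$ and $x=x(p)\in(0,1)$ fixed, the right side of (1) tends to $0$, while $\Phi(x)\to mx-1+(1-x)^m>0$.

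**Theorem 3 (codes optimal on the worse channel).** Let $1\le\rho<1/p$. There are unique $d\ge1$, $\pi_d>0$ and $\pi_{d+1}\ge0$ with
$$\pi_d\bar p^{\,d}+\pi_{d+1}\bar p^{\,d+1}=1-\rho p,\qquad (d-1)\pi_d+d\pi_{d+1}=\rho-1 .$$
Every sequence of systematic linear codes with $n/k\to\rho$ and $x(p)\to\rho p$ satisfies
$$\liminf\mathrm{BER}(\bar q)\ \ge\ \tfrac12\big(\pi_d\bar q^{\,d}+\pi_{d+1}\bar q^{\,d+1}\big).$$
A single such sequence attains equality for all $q\in(p,1)$.

For example, take rate $1/2$ and $\mathrm{BER}(3/4)\to1/4$, the limiting anchor of [1, Fig. 2(b)]. For $\epsilon<3/4$ the best possible curve is exactly $\mathrm{BER}(\epsilon)=(37\epsilon^2+4\epsilon^3)/90$.

| $\epsilon$ | bound (1) | Theorem 1 | exact value (Theorem 3) |
|---|---|---|---|
| $1/2$ | 0.0833 | 0.1042 | 0.1083 |
| $1/4$ | 0 | 0.0208 | 0.0264 |

The exact achievable region for all parameters remains open.

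Below, $\theta=\theta(t)=t/\bar t$. We repeatedly use the Margulis–Russo formula
$$\frac{d}{dt}\mathbb E f(S)=\sum_j\mathbb E\,[f(S\cup j)-f(S\setminus j)].$$

## 2. Proof of Theorem 1(a)

We derive two differential inequalities from the series classes of the received columns. We then combine them into a quantity that increases with $t$.

### 2.1 Series classes

Fix a systematic code. Let $Z(S)\subseteq\mathbb F_2^S$ be the space of linear dependencies among the received columns. Define
$$W(t)=\mathbb E\dim Z(S),\qquad a(t)=\sum_{j\le k}\mathbb P(g_j\in\langle S\setminus j\rangle),\qquad v(t)=\sum_{j>k}\mathbb P(g_j\in\langle S\setminus j\rangle).$$
Then $W'=a+v$. Also $a(p)=k(x(p)-p)/\bar p$ and $W(q)=k(\rho q-r(q))\le k(\rho q-x(q))$. The inequality in the theorem therefore follows from
$$W(q)\ge c^*a(p). \tag{2}$$

Call $j\in S$ *cyclic* if $g_j\in\langle S\setminus j\rangle$. Equivalently, the $j$th coordinate functional on $Z(S)$ is nonzero. If $j$ is not cyclic, then $g_j$ has the same coefficient in all representations of a given vector by the columns in $S$.

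Partition the cyclic positions into *series classes*, placing two positions in the same class when their coordinate functionals agree on $Z(S)$. Deleting $l\ne j$ makes a cyclic position $j$ non-cyclic exactly when $l$ is in the class of $j$.

Let the class $C$ have $a_C$ systematic and $v_C$ parity positions. Counting cyclic positions gives
$$ta=\mathbb E\sum_Ca_C,\qquad tv=\mathbb E\sum_Cv_C.$$
The Margulis–Russo formula gives
$$t^2a'=\mathbb E\sum_Ca_C(|C|-1),\qquad t^2v'=\mathbb E\sum_Cv_C(|C|-1). \tag{3}$$
Put $\omega=W/\bar t$ and $M=a+\omega-\theta v$.

**Lemma 4.** For $0<t<1$ and every integer $\beta\ge0$,
$$u:=tv'-M\ge0,\qquad \sigma_\beta:=ta'-(2\beta+1)M+\beta(\beta+1)v\ge0 .$$

*Proof.* Let $I(S)$ be the set of systematic positions $i\notin S$ such that $e_i\in\langle S\rangle$ and $e_i\in\langle S\setminus l\rangle$ for every parity position $l\in S$. For $i\notin S$, we have $i\in I(S)$ exactly when $i$ lies in a class of $S\cup i$ with no parity position. The set $S\cup i$ is $\theta$ times as likely as $S$, so
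$$\mathbb E\sum_{C:\,v_C=0}a_C=\theta\,\mathbb E|I(S)|.$$

Obtain $S^\circ$ from $S$ by deleting all non-cyclic parity positions. This does not change the space of dependencies. For $i\in I(S)$, each deleted column has coefficient zero in every representation of $e_i$. Hence $\langle S^\circ\rangle$ contains $e_i$ for every $i\in I(S)$ and every $i\in S\cap[k]$. It follows that
$$|I(S)|+|S\cap[k]|\le |S^\circ|-\dim Z(S).$$
Taking expectations gives $\mathbb E|I(S)|\le tv-W$. Therefore
$$\mathbb E\sum_{C:\,v_C\ge1}a_C\ \ge\ ta-\theta(tv-W)=tM. \tag{4}$$

If $v_C\ge1$, then $v_C(|C|-1)\ge a_C$. For such a class, the integer inequality $(a_C-\beta)(a_C-\beta-1)\ge0$ also gives
$$a_C(|C|-1)\ge a_C^2\ge(2\beta+1)a_C-\beta(\beta+1)v_C .$$
Sum these two inequalities over the classes with $v_C\ge1$, and use (3) and (4). ∎

### 2.2 A monotone quantity

For $t\in[p,q]$ and integers $\beta\ge0$, define
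$$\varphi_\beta=\frac q{\bar q}\Big(\frac qt\Big)^\beta,\qquad \mu_\beta=\varphi_{\beta+1}-\varphi_\beta\ge0,\qquad \eta_\beta=\varphi_\beta-\theta-(\beta+\theta)\mu_\beta,$$
$$F_\beta=\omega+\mu_\beta(a+\omega)+\eta_\beta v .$$
Both $\mu_\beta$ and $\eta_\beta$ vanish at $t=q$, so $F_\beta(q)=\omega(q)$. We claim that
$$tF_\beta'=\mu_\beta\sigma_\beta+\eta_\beta u. \tag{5}$$

To check this, put $A=(\beta+1)v-M$ and $B=M-\beta v$, so that
$$F_\beta=(\omega-\theta v)+\varphi_\beta A+\varphi_{\beta+1}B.$$
From $W'=a+v$ we get $\omega'=M/\bar t+v/\bar t^{\,2}$. Since $\theta'=1/\bar t^{\,2}$, this gives
$$t(\omega-\theta v)'=-\theta u,\qquad tM'=ta'-\theta u.$$
Substituting the definitions of $u$ and $\sigma_\beta$ gives
$$tA'=\beta A+(\beta+1+\theta)u-\sigma_\beta,\qquad tB'=(\beta+1)B-(\beta+\theta)u+\sigma_\beta .$$
These identities and $t\varphi_\beta'=-\beta\varphi_\beta$ prove (5).

Next we determine the sign of $\eta_\beta$. With $s=t/q$ we have
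$$\frac{\mu_\beta}{\varphi_\beta}=\frac{1-s}s,\qquad \frac\theta{\varphi_\beta}=\frac{\bar q}{\bar t}\,s^{\beta+1},\qquad \theta\,\frac{1-s}s=1-\frac{\bar q}{\bar t}.$$
Hence
$$\eta_\beta=\mu_\beta\gamma_\beta,\qquad\text{where}\quad \gamma_\beta(t)=\frac{\bar q}{\bar t}\,(s+s^2+\dots+s^{\beta+1})-\beta .$$
Each $\gamma_\beta$ is increasing in $t$. The sequence $\gamma_\beta(p)$ is positive at $\beta=0$ and decreases strictly to $-\infty$. Let $b\ge1$ be the least index with $\gamma_b(p)\le0$.

At $t=p$, the definitions give
$$\frac{c_\beta}{\bar q}=\frac{\varphi_\beta-\theta}{\beta+\theta}=\mu_\beta+\frac{\eta_\beta}{\beta+\theta},\qquad \frac{c_{\beta+1}}{\bar q}=\mu_\beta+\frac{\eta_\beta}{\beta+1+\theta}. \tag{6}$$
So $c_\beta-c_{\beta+1}$ has the sign of $\gamma_\beta(p)$, and therefore $c^*=c_b$.

Choose $\lambda\in[0,1]$ such that $\eta=\lambda\eta_{b-1}+(1-\lambda)\eta_b$ vanishes at $p$. Define $\mu$ and $F$ by the same convex combination. Since $\mu_{b-1}=s\mu_b$,
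$$\eta=\mu_b\,[\lambda s\gamma_{b-1}+(1-\lambda)\gamma_b].$$
The bracket vanishes at $p$. It is increasing on $[p,q]$, because $\gamma_{b-1}>0$ there. Thus $\eta\ge0$ on $[p,q]$, and $F$ is nondecreasing by (5) and Lemma 4.

Apply (6) with $\beta=b$ and with $\beta=b-1$. Since $\eta(p)=0$, we get $\mu(p)=c_b/\bar q$. Consequently
$$\frac{W(q)}{\bar q}=F(q)\ge F(p)=\omega(p)+\frac{c^*}{\bar q}\big(a(p)+\omega(p)\big)\ge\frac{c^*}{\bar q}\,a(p),$$
which is (2).

Finally, Bernoulli's inequality and $q-p>p\,c_{\rm RP}$ give
$$(b\bar p+p)\,c_b=\bar pq(q/p)^b-\bar qp\ \ge\ (q-p)+b\bar p\,c_{\rm RP}\ >\ (b\bar p+p)\,c_{\rm RP}.$$
So $c^*>c_{\rm RP}$. ∎

## 3. Matching constructions

The set of achievable triples is closed, by a diagonal argument, and convex, by taking direct sums. A triple remains achievable if we increase $\rho$ or decrease $x_1$ or $x_2$.

Our construction is a form of superposition coding. It uses the dependencies among the received symbols to carry further data bits.

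A *base code* is a direct sum of copies of finitely many fixed systematic codes, with multiplicities proportional to $N\to\infty$. We allow the component that has no data bits and one zero column. Let $k_0$, $n_0$, $X_0(t)$ and $W_0(t)$ be the limits, after division by $N$, of the dimension, the length, the expected number of recovered bits, and $\mathbb E\dim Z(S)$.

**Lemma 5.** Put $\kappa=W_0(p)/\bar p$ and $h=k_0-n_0q+W_0(q)$. The following triples are achievable:
$$\frac{\big(n_0+\kappa,\ X_0(p)+\kappa,\ X_0(q)+\kappa\big)}{k_0+\kappa},\qquad \frac{\big(n_0+\kappa+h/q,\ X_0(p)+\kappa,\ k_0+\kappa\big)}{k_0+\kappa}.$$
The codes for the first triple do not depend on $q$.

*Proof.* Fix $0\le\kappa'<\kappa$; if $\kappa=0$, skip this first step. Add $\lfloor\kappa'N\rfloor$ new data bits, called the *key*, and send them systematically. To each parity symbol of the base code, add an independent uniformly random linear form in the key.

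Take a basis of the dependencies among the received base columns. Its restriction to the parity positions is linearly independent, because the systematic columns are. Applying these dependencies to the received symbols cancels the base data and reveals $\dim Z(S)$ independent uniformly random linear forms in the key.

At $t=p$, the law of large numbers shows that, with probability $1-o(1)$, the number of these forms exceeds the number of erased key bits by $\Omega(N)$. So the key is determined with probability $1-o(1)$. By monotonicity the same holds for all $t\ge p$. The receiver then subtracts the added forms and decodes the base code. This gives the first triple.

For the second triple, fix $h'>h$ and append $\lceil h'N/q\rceil$ uniformly random linear forms in the base data. At $t=q$, with probability $1-o(1)$, the received base columns have corank $hN+o(N)$ and $h'N+o(N)$ of the new forms arrive. All data are then recovered with probability $1-o(1)$.

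In each case, averaging yields a deterministic choice of forms for which the sum of the failure probabilities is $o(1)$. Now let $\kappa'\uparrow\kappa$ and $h'\downarrow h$. ∎

**Proof of Theorem 1(b).** Necessity follows from part (a).

With the identity code as base, Lemma 5 gives the triples $(1,p,q)$ and $(1/q,p,1)$. Now take as base $N$ copies of the single-parity-check code with $b$ data bits. Then $W_0(t)=t^{b+1}$ and $X_0(t)=b(t+\bar t\,t^b)$. The second triple of Lemma 5 has $x_2=1$, $y_1=y^*$ and
$$\rho q-x_2=\frac{q^{b+1}-\bar q\kappa}{b+\kappa}=c_b\,y^*.$$
All three triples lie on the plane $\rho q-x_2=c^*y_1$. Their convex hull projects onto the stated triangle of pairs $(x_1,x_2)$. ∎

**Lemma 6.** Let $1\le s\le1/p$. Let $(\pi_l)_{l\ge1}$ be nonnegative and finitely supported, with
$$\sum_l\pi_l\bar p^{\,l}=1-sp,\qquad\sum_l(l-1)\pi_l\le s-1.$$
Put $H=sq-1+\sum_l\pi_l\bar q^{\,l}$. Then every triple $(\rho,sp,x_2)$ with $\rho\ge s$ and $\rho q-x_2\ge H$ is achievable. For $\rho=s$ the codes do not depend on $q$.

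*Proof.* Take as base $\pi_lN$ copies of the $l$-fold repetition code for each $l$. Add enough zero columns to have $(s-1)N$ parity positions in all. Then
$$k_0=\sum_l\pi_l,\qquad n_0=k_0+s-1,\qquad X_0(t)=k_0-\sum_l\pi_l\bar t^{\,l},\qquad W_0(t)=n_0t-X_0(t).$$
Hence $\kappa=1-k_0$ and $h=\sum_l\pi_l\bar q^{\,l}$. Lemma 5 gives the triples $(s,sp,1-h)$ and $(s+h/q,sp,1)$, both with gap $H$. Convexity and monotonicity finish the proof. ∎

**Proof of Theorem 1(c).** The hypothesis on $p,q$ is equivalent to $\gamma_1(p)\le0$. So $c^*=c_1=(q-p)(1-\bar p\bar q)/p$. Necessity follows from part (a) and the single-point bound.

For sufficiency we may assume $x_1\ge p$. Put $s=x_1/p\le\rho$, and apply Lemma 6 with
$$\pi_2=s-1,\qquad \pi_1=1-\frac{(s-1)(1-p+p^2)}{\bar p}.$$
The bound on $\rho$ ensures $\pi_1\ge0$. For this choice,
$$H=\frac{(s-1)(q-p)(1-\bar p\bar q)}{\bar p}=c_1y_1. \qquad ∎$$

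**Proof of Theorem 2(b).** Again assume $x_1\ge p$, and put $s=x_1/p$.

If $s=l$ is an integer, use Lemma 6 with the single weight $\pi_l=(1-lp)/\bar p^{\,l}\le1$. Then $H(l)=lq-1+(1-lp)\tau^l$. If $s=1/p$, use $\pi=0$. Between consecutive such values of $s$, interpolate the weights linearly. It remains to show that $H(s)\le(1+p\tau/q)\Phi(sp)$. Both sides vanish at $s=1$, so it suffices to compare slopes.

Since $q=1-\tau+p\tau$, the slope of $H$ on $[l,l+1]$ is
$$q(1-\tau^l)+lp(1-\tau)\tau^l .$$
On a final interval $[l,1/p]$ with $l=\lfloor1/p\rfloor$, the slope is $q(1-\tau^l)+\bar p(1-\tau)\tau^l$, and there $\bar p\le lp$. Because $l(1-\tau)\tau^{l-1}\le1-\tau^l$, the slope is at most $(q+p\tau)(1-\tau^l)$ in both cases.

For $s\ge l$ we have $sp\ge1-\bar p^{\,l}$. So the slope of $s\mapsto\Phi(sp)$ is at least $q(1-\tau^l)$, as required. ∎

## 4. Proof of Theorem 2(a)

In this section the code need not be systematic.

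The second-derivative computation in the next lemma is the one used by Dughmi, Roughgarden and Yan [6] to prove that expected matroid rank is concave under Poisson rounding. A tangent inequality at a scaled basis is used for another purpose in [7]. We strengthen concavity by using a direction with integer entries.

**Lemma 7.** For $0<t<1$ and all integers $d_1,\dots,d_k\ge0$,
$$r-tr'\ \ge\ \frac1k\sum_i\big(1-\bar t^{\,d_i}-d_i\theta z_i\big).$$

*Proof.* Form a list of vectors consisting of the $n$ columns, each with weight $w_j=-1$, and $d_i$ copies of each $e_i$, each with weight $w_j=1$. Put $\lambda=-\ln\bar t$.

For $s\in[0,1]$, choose a random sublist $T$ by independently omitting each column with probability $e^{-\lambda(1-s)}$ and each copy with probability $e^{-\lambda s}$. For any function $\phi$ of $T$,
$$\frac d{ds}\mathbb E\phi(T)=\lambda\sum_jw_j\,\mathbb E[\phi(T\cup j)-\phi(T)]. \tag{7}$$

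Let $f(s)=\mathbb E\dim\langle T\rangle$. For each coset $C\ne\langle T\rangle$ of $\langle T\rangle$, let $N_C$ be the total weight of the list vectors in $C$. By (7),
$$f'=\lambda\,\mathbb E\sum_CN_C.$$
Adding a vector of $C$ to $T$ enlarges the span by exactly $C$, and so reduces this sum by $N_C$. Apply (7) again. Since $N_C$ is an integer,
$$f''=-\lambda^2\,\mathbb E\sum_CN_C^2\ \le\ \lambda^2\,\mathbb E\sum_CN_C=\lambda f' .$$
Hence $f'(s)\le e^{\lambda s}f'(0)$, and so $f(1)-f(0)\le\theta f'(0)/\lambda$. The lemma follows on substituting
$$f(0)=kr,\qquad f(1)=\sum_i(1-\bar t^{\,d_i}),\qquad f'(0)/\lambda=\sum_id_iz_i-k\bar t\,r'. \qquad ∎$$

We also need the biased edge-isoperimetric inequality, and its stability version due to Ellis, Keller and Lifshitz [8, Theorems 1.6 and 1.8]. Applied to the set of erased positions, they give the following.

**Fact 8.** Let $\mathcal A$ be a nonempty family of subsets of $[n]$ that is closed under taking subsets. Put $\psi(t)=\mathbb P(S\in\mathcal A)$ and $D=-\bar t\psi'-\psi\log_{\bar t}\psi$.

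(i) $D\ge0$ for $0<t<1$. Equivalently, $\log_{\bar t}\psi(t)$ is nondecreasing in $t$.

(ii) For each $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(\varepsilon,p,q)>0$ with the following property. If $t\in[p,q]$ and $D\le\varepsilon'\psi$, then for some $J\subseteq[n]$ the events $\{S\in\mathcal A\}$ and $\{S\cap J=\emptyset\}$ differ with probability at most $\varepsilon$.

**Proof of Theorem 2(a).** Since $z_i(p)>0$, there are an integer $d_i\ge0$ and $\alpha_i\in[0,1]$ such that
$$\zeta_i(t)=\alpha_i\bar t^{\,d_i}+(1-\alpha_i)\bar t^{\,d_i+1}$$
satisfies $\zeta_i(p)=z_i(p)$. Then $\zeta_i(q)=\Lambda(z_i(p))$.

Put $L(t)=\ln\bar t/\ln\bar p$. For $t\ge p$, Fact 8(i) and the convexity of $z\mapsto z^{L(t)}$ give
$$z_i(t)\le z_i(p)^{L(t)}\le\zeta_i(t). \tag{8}$$

Let $\xi=1-\frac1k\sum_i\zeta_i$. Differentiating gives $\zeta_i-t\zeta_i'=\bar t^{\,d_i}+d_i\theta\zeta_i$. Lemma 7 and (8) therefore give $r-tr'\ge\xi-t\xi'$ for $t\ge p$. This says that $(r-\xi)/t$ is nonincreasing. Since $\xi(p)=x(p)$,
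$$r(t)-\xi(t)\le\frac tp\,\big(r(p)-x(p)\big)\qquad(p\le t<1). \tag{9}$$
By Jensen's inequality, $\xi(q)\le1-\Lambda(1-x(p))$. Thus
$$x(q)\le r(q)\le1-\Lambda(1-x(p))+\frac qp\big(\rho p-x(p)\big)=\rho q-\Phi(x(p)). \qquad ∎$$

## 5. Proof of Theorem 3

The sequence $s_l=(l-1)\bar p^{\,-l}$, $l\ge1$, increases from $0$ to $\infty$ and has increasing increments. The two equations in the theorem express $(\rho-1)/(1-\rho p)$ as a convex combination of $s_d$ and $s_{d+1}$, with weights $\pi_l\bar p^{\,l}/(1-\rho p)$. This proves existence and uniqueness. Lemma 6 with $s=\rho$ gives the attaining sequence.

The polygon through the points $(s_l,\tau^l)$ is convex and decreasing. Extending its edge between $l=d$ and $l=d+1$, we obtain $A,B>0$ such that
$$\bar q^{\,l}\ge A\bar p^{\,l}-B(l-1)\qquad(l\ge1), \tag{10}$$
with equality for $l=d$ and $l=d+1$. It therefore suffices to prove
$$1-x(q)\ge A(1-\rho p)-B(\rho-1)-o(1). \tag{11}$$
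We show that the bits which are often lost behave like bits of repetition codes on almost disjoint sets of positions.

**Step 1: near-equality in Fact 8.** Let $K=r-x\ge0$. By hypothesis $K(p)=o(1)$. Inequality (9) says that, uniformly for $t\in[p,q]$,
$$K(t)+\frac1k\sum_i\big(\zeta_i(t)-z_i(t)\big)=o(1), \tag{12}$$
and every term on the left is nonnegative.

By the mean value theorem, each code has a point $t\in(p,q)$ with $K'(t)=(K(q)-K(p))/(q-p)=o(1)$. From now on, $t$ is this point and $S$ is sampled at $t$.

Apply Lemma 7 with $d_i=\lfloor\log_{\bar t}z_i(t)\rfloor$. For $z\in[\bar t^{\,d_i+1},\bar t^{\,d_i}]$,
$$\bar t^{\,d_i}+d_i\theta z\le z+\theta z\log_{\bar t}z,$$
because equality holds at the endpoints and the right side is concave. With $D_i=-\bar tz_i'-z_i\log_{\bar t}z_i\ge0$, we obtain
$$\frac\theta k\sum_iD_i\le K(t)-tK'(t)=o(1). \tag{13}$$

**Step 2: the structure of individual bits.** Fix $\delta>0$. By (12), (13) and Markov's inequality, we can discard $o(k)$ indices so that $D_i$, $\zeta_i(t)-z_i(t)$ and $\zeta_i(q)-z_i(q)$ are uniformly $o(1)$ on the rest. Call a remaining index *good* if $z_i(p)\ge\delta$.

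For good $i$, inequality (8) and the presence of the systematic position $i$ give
$$\delta^{L(q)}-o(1)\le z_i(t)\le\bar p.$$
By Fact 8(ii), there is a set $J_i$ such that the events $\{e_i\notin\langle S\rangle\}$ and $\{S\cap J_i=\emptyset\}$ differ with probability $o(1)$, uniformly in $i$.

Put $l_i=|J_i|$, so that $z_i(t)=\bar t^{\,l_i}+o(1)$. Eventually $1\le l_i\le\ell$ for a constant $\ell=\ell(\delta,p,q)$. Applying (8) at $t$ and then at $q$ gives
$$z_i(p)=\bar p^{\,l_i}+o(1),\qquad z_i(q)=\bar q^{\,l_i}+o(1). \tag{14}$$

**Step 3: the sets $J_i$ hardly overlap.** Say that $j$ is *pivotal* for $i$ if $e_i\in\langle S\cup j\rangle\setminus\langle S\setminus j\rangle$. Let $P_j$ be the number of bits for which $j$ is pivotal. Then
$$kx'=\sum_j\mathbb EP_j,\qquad kr'=\sum_j\mathbb P(g_j\notin\langle S\setminus j\rangle),$$
and $P_j\ge1$ implies $g_j\notin\langle S\setminus j\rangle$.

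Delete from $S$ all non-cyclic positions with $P_j=0$. The rank drops by the number of deleted positions. No recovered bit is lost, since each deleted column has coefficient zero in its representations. Hence
$$t\sum_j\mathbb P\big(g_j\notin\langle S\setminus j\rangle,\ P_j=0\big)\le kK(t).$$
Combining these relations gives
$$\sum_j\mathbb E(P_j-1)_+\le k\big(K(t)/t-K'(t)\big)=o(k). \tag{15}$$

Suppose that $i,i'$ are good, possibly equal, and that $j\in J_i\cap J_{i'}$. With probability at least $\bar q^{\,2\ell}$, all of $(J_i\cup J_{i'})\setminus j$ is erased. The approximations of Step 2 hold at both $S\cup j$ and $S\setminus j$ with probability $1-o(1)$, since $t\in[p,q]$. So, eventually, $j$ is pivotal for both $i$ and $i'$ with probability at least $c=\bar q^{\,2\ell}/2$.

Let $m_j$ be the number of good $i\ne j$ with $j\in J_i$.

- If $j$ is systematic, it is pivotal for bit $j$ whenever it is pivotal for any bit. Hence $\mathbb E(P_j-1)_+\ge c\,m_j$.
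- If $j$ is a parity position with $m_j\ge1$, fix one of its $m_j$ bits and pair it with each of the others. This gives $\mathbb E(P_j-1)_+\ge c\,(m_j-1)$.

By (15),
$$\sum_{i\text{ good}}(l_i-1)\le\sum_jm_j\le n-k+o(k). \tag{16}$$

**Step 4: conclusion.** The indices that are not good contribute at most $\delta k+o(k)$ to $\sum_iz_i(p)=(1-\rho p)k+o(k)$. By (10), (14) and (16),
$$1-x(q)\ge\frac1k\sum_{i\text{ good}}\bar q^{\,l_i}-o(1)\ge A(1-\rho p-\delta)-B(\rho-1)-o(1).$$
Since $\delta>0$ was arbitrary, (11) follows. ∎
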